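\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\elt}[1]{\overline{#1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\nb}[1]{\lVert #1\rVert_\beta}
\newcommand{\no}[1]{\lVert #1\rVert_1}
\newcommand{\LOGCFL}{\mathsf{LOGCFL}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\begin{document}

\title{The complexity of the word problem for\\ word-hyperbolic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cain \& Pfeiffer solved the word problem of a word-hyperbolic semigroup in polynomial time, with an exponent depending
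on the semigroup, and asked whether the exponent can be bounded. This paper shows that it can, and that the optimal
bound is the exponent of context-free recognition. In particular, time $n^{\omega+o(1)}$ suffices, where $\omega$ is
the exponent of matrix multiplication. The main step is to prove that, in any word-hyperbolic structure, a product of
$n$ generators has a representative of length $n^{1+o(1)}$. It is also proved that the word problem always lies in
$\LOGCFL$ and can be complete for this class, and that it becomes $\PSPACE$-complete when the structure is part of the
input.
\end{abstract}

\section{Introduction}

Gilman \cite{Gil02} showed that a group is hyperbolic in the sense of Gromov \cite{Gro87} exactly when it has a regular
language of representatives whose multiplication table is context-free. Duncan \& Gilman \cite{DG04} took this property
as the definition of a word-hyperbolic semigroup. The resulting class is much less tame than the class of hyperbolic
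groups. Its members need not be automatic \cite[Example~7.7]{HKOT02}, their representatives cannot always be chosen
uniquely \cite{CM12}, and their isomorphism problem is undecidable \cite{CP16}. See \cite{NB22} for a more recent account.

The word problem of a hyperbolic group is solvable in linear time, and Lohrey \cite{Loh05} placed it in the parallel
complexity class $\LOGCFL$. For word-hyperbolic semigroups, Hoffmann et al.\ gave an exponential-time algorithm
\cite[Theorem~3.8]{HKOT02}, and Hoffmann \& Thomas obtained time $\bigO(n\log n)$ under a more restrictive definition
\cite{HT10}. The best general result has been the polynomial-time algorithm of Cain \& Pfeiffer
\cite[Theorem~7.1]{CP16}, which multiplies representatives along a balanced binary tree. One multiplication may increase
length by a factor $c$ that depends on the structure, so their bound on the lengths of the representatives is
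$\bigO(n^{1+\log(c+1)})$, and their bound on the time for computing them is $\bigO(n^{5+5\log(c+1)}\log n)$. They asked
whether one exponent serves for all word-hyperbolic semigroups, or whether these word problems can be arbitrarily hard
within polynomial time \cite[\S~7]{CP16}.

This paper answers that question, with the optimal exponent. If every context-free language can be recognized in time
$\bigO(n^\tau)$, then the word problem of every word-hyperbolic semigroup is solvable in time $\bigO(n^{\tau+\delta})$
for each $\delta>0$ (Section~\ref{sec:wordproblem}). By Valiant's algorithm, time $\bigO(n^{\omega+\delta})$ therefore
suffices, where $\omega<2.38$ is the exponent of matrix multiplication. (A recent preprint \cite{Ope26} gives
$\omega\leq 9/4$.) Conversely, there is a word-hyperbolic semigroup to whose word problem every context-free language
reduces in linear time (Section~\ref{sec:hardness}). So the two exponents are equal, whatever their value may be.

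The main body of the paper (Sections \ref{sec:multipliers} to \ref{sec:lengths}) proves the length estimate on which
this rests: in every word-hyperbolic structure, a product of $n$ generators has a representative of length
$\bigO(n^{1+\delta})$ for each $\delta>0$. The starting point is the pumping argument that Duncan \& Gilman used to prove
that triangles are thin \cite[\S~4]{DG04}. In a group one would go on to cut loops out of a long representative. This is
not possible in a semigroup, and different bracketings of a product may align its factors with quite different parts
of the representative. The substitute used here is that, for a suitably chosen factorization, such discrepancies can
occur at only boundedly many scales around any one factor.

Two further results complete the picture. Lohrey's theorem extends to all word-hyperbolic semigroups, and for them it
is optimal (Sections \ref{sec:wordproblem} and \ref{sec:hardness}). The uniform word problem, in which the structure is
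part of the input, is $\PSPACE$-complete (Section~\ref{sec:uniform}). This last result qualifies
\cite[Theorem~7.1]{CP16}, which is phrased as a bound polynomial in the size of the grammar as well as in the lengths of
the words: unless $\mathsf{P}=\PSPACE$, that theorem must be read as a statement about each fixed structure.

Whether the length estimate can be made exactly linear is left open (Section~\ref{sec:questions}).

\section{Preliminaries}

For background on automata and grammars, see \cite{HU79}. The empty word is $\varepsilon$, the length of a word $u$ is
$|u|$, and its reversal is $u^\rev$. Logarithms are to base $2$, and time is measured on a random-access machine.

Let $S$ be a semigroup, $A$ a finite alphabet, and $u\mapsto\elt{u}$ a homomorphism from $A^+$ onto $S$. A
\emph{word-hyperbolic structure} $\Sigma$ for $S$ consists of these data and a regular language $L\subseteq A^+$, mapping
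onto $S$, such that
\[
M=\{\,u\#_1v\#_2w^\rev : u,v,w\in L,\ \elt{u}\,\elt{v}=\elt{w}\,\}
\]
is context-free. As in \cite[\S~3]{CP16}, we assume without loss that $A\subseteq L$ and that distinct letters represent
distinct elements. For $s\in S$, let $\ell(s)$ be the least length of a word in $L$ representing $s$. A word $w\in L$ is
\emph{minimal} if $|w|=\ell(\elt{w})$. The \emph{word problem} asks, given $u,u'\in A^+$, whether $\elt{u}=\elt{u'}$.
Until the end of Section~\ref{sec:wordproblem} the structure $\Sigma$ is fixed, and all constants may depend on it.

Recall that $\LOGCFL$ is the class of languages that are logspace-reducible to a context-free language, and that a
\emph{straight-line program} is an acyclic context-free grammar with one production for each non-terminal, which
therefore generates a single word. The following results will be used in the last part of the paper.

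\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item {\upshape(Valiant \cite{Val75})} For each $\delta>0$ there is an algorithm that takes a grammar in Chomsky normal
form and a word of length $n$, and finds the non-terminals deriving each factor of the word in time
$\bigO(n^{\omega+\delta})$, the implied constant depending on the grammar.
\item {\upshape(Ruzzo \cite{Ruz79})} Let $\tau\geq1$. If every context-free language can be recognized in time
$\bigO(n^\tau)$, then for every context-free grammar and every $\delta>0$, a derivation tree for a given word of the
language can be found in time $\bigO(n^{\tau+\delta})$.
\item {\upshape(Ruzzo \cite{Ruz80})} A language lies in $\LOGCFL$ if it is accepted by a logspace alternating Turing
machine that has an accepting computation tree of polynomial size for each accepted input.
\item {\upshape(Greibach \cite{Gre73})} There is a context-free language of which every context-free language not
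containing $\varepsilon$ is an inverse homomorphic image.
\item {\upshape(Lohrey \cite{Loh06})} There is a context-free language for which it is $\PSPACE$-complete to decide
whether it contains the word generated by a given straight-line program.
\end{enumerate}
\end{theorem}

\section{Multipliers}
\label{sec:multipliers}

This section recasts the multiplication table as a finite automaton that writes a product one letter at a time.

\begin{definition}
A \emph{substitution automaton} is a finite directed graph, whose vertices are called states, with designated initial
and final states, in which each edge $e$ is labelled by one symbol and by an arbitrary language $H_e$. A \emph{run} is a
path $e_1\cdots e_n$ from an initial to a final state, together with words $x_i\in H_{e_i}$ called its \emph{pieces}. Its
\emph{input} is $x_1\cdots x_n$ and its \emph{output} is the word spelt by the $n$ symbols on the path.

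For $d\geq2$, a \emph{$d$-multiplier} is a substitution automaton with the following properties, where $\#$ is a new symbol.
\begin{itemize}
\item[(M1)] Every run has an input $u_1\#\cdots\#u_d$ with $u_1,\ldots,u_d\in L$, and an output $w\in L$ with
$\elt{w}=\elt{u_1}\cdots\elt{u_d}$.
\item[(M2)] If $u_1,\ldots,u_d\in L$ and $w$ is any minimal word for $\elt{u_1}\cdots\elt{u_d}$, then some run has input
$u_1\#\cdots\#u_d$ and output $w$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:binary}
There is a $2$-multiplier $B_2$ all of whose edge languages are context-free.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a grammar for $M$ in Chomsky normal form without useless symbols, and identify $\#_1$ with $\#$. Since
each word of $M$ contains $\#_2$ exactly once, either all or none of the words derived from a given non-terminal contain
$\#_2$. In the first case call the non-terminal \emph{central}. If $X\to YZ$ is a production and $X$ is central, then
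exactly one of $Y$ and $Z$ is central.

Form a graph $G$ on the central non-terminals. The start symbol is initial, and $X$ is final if $X\to\#_2$ is a
production. Each production $X\to YZ$ with $X$ central contributes edges as follows.
\begin{itemize}
\item If $Z$ is central, there is an edge from $X$ to $Z$ that reads any word derived from $Y$ and writes $\varepsilon$.
\item If $Y$ is central, then for each shortest word $z$ derived from $Z$ there is an edge from $X$ to $Y$ that reads
$\varepsilon$ and writes $z^\rev$.
\end{itemize}
A path from the initial to a final vertex that reads $x$ and writes $w$ gives a derivation of $x\#_2w^\rev$. Conversely,
take a derivation tree for $u\#v\#_2w^\rev$ with $w$ minimal, and follow the branch from the root to $\#_2$. Each subtree
hanging to the right of this branch yields a shortest word for its root, since otherwise $w$ could be shortened. So the
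branch is a path in $G$ that reads $u\#v$ and writes $w$.

Subdivide the edges of $G$ so that each writes at most one letter. The states of $B_2$ are the vertices of the resulting
graph. For states $p,q$ and $a\in A$, give $B_2$ an edge from $p$ to $q$ labelled by $a$ and by the set of words read
along paths from $p$ to $q$ that write $a$. This set arises by substituting context-free languages into a regular
language, so it is context-free. As $\varepsilon\notin L$, the inputs and outputs of runs of $B_2$ are those of the paths
considered above.
\end{proof}

\begin{lemma}\label{lem:compose}
Let $T$ be a $d$-multiplier, $T'$ a $d'$-multiplier, and $1\leq j\leq d$. There is a $(d+d'-1)$-multiplier $T\circ_jT'$
whose runs are obtained as follows. Take a run of $T$ with input $u_1\#\cdots\#u_d$ and a run of $T'$ with output $u_j$.
Keep the output of the first run, and in its pieces replace the $i$-th letter of $u_j$ by the $i$-th piece of the second
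run, for every $i$.
\end{lemma}

\begin{proof}
Extend $T'$ to a substitution automaton $T^+$ whose outputs have the form $v_1\#\cdots\#v_d$, which follows a run of $T'$
while writing $v_j$, and which otherwise reads the symbol it writes. The states of $T\circ_jT'$ are pairs consisting of a
state of $T$ and a state of $T^+$; a pair is initial or final when both entries are. For each edge $e$ of $T$ from $p$ to
$q$ and all states $p',q'$ of $T^+$, there is an edge from $(p,p')$ to $(q,q')$. It carries the symbol of $e$, and the set
of inputs of those (possibly empty) paths of $T^+$ from $p'$ to $q'$ whose output lies in $H_e$. The runs are then as
described, so (M1) holds. For (M2), choose the intermediate word $u_j$ to be minimal.
\end{proof}

Fix the $d$-multipliers $B_d=B_{d-1}\circ_1B_2$ for $d\geq3$.

\begin{lemma}\label{lem:exchange}
Let $T$ be a multiplier with $r$ states, and let $w$ be a minimal word. Consider two runs of $T$ with output $w$, with
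pieces $x_i$ and $x'_i$ respectively. Their inputs may differ. Let $0\leq a\leq b\leq|w|$.
\begin{enumerate}
\item We have $b-a\leq r(|x_{a+1}\cdots x_b|+1)$.
\item If $x_1\cdots x_a=x'_1\cdots x'_b$, and the state of the first run after $a$ edges is the state of the second after
$b$ edges, then $a=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r$ consecutive pieces were empty, one could delete a loop from the run without changing its input. By (M1), this
contradicts the minimality of $w$, and part~1 follows. For part~2, follow the first $a$ edges of the first run and then
the edges of the second run after its $b$-th. The result has the same input as the second run and an output of length
$|w|-(b-a)$, so $a=b$ for the same reason.
\end{proof}

Part 1, applied to $B_2$ and $B_3$, gives a constant $c\geq2$ such that a product of at most three elements $s_i$ has
$\ell$-value at most $c\max_i\ell(s_i)$; compare \cite[Lemma~3.6]{HKOT02}. Define $\beta\in(0,1]$ by $c^\beta=2$. The next
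lemma is the chain argument of Frink \cite{Fri37}.

\begin{lemma}\label{lem:frink}
If $u_1,\ldots,u_k\in L$, then $\ell(\elt{u_1}\cdots\elt{u_k})^\beta\leq2\sum_i|u_i|^\beta$.
\end{lemma}

\begin{proof}
Let $\sigma=\sum_i|u_i|^\beta$, and choose $j$ so that the sums over $i<j$ and over $i>j$ are both at most $\sigma/2$. By
induction on $k$, the two corresponding products, where present, satisfy $\ell^\beta\leq\sigma$. So does $\elt{u_j}$.
Hence the whole product satisfies $\ell^\beta\leq c^\beta\sigma=2\sigma$.
\end{proof}

The \emph{profile} of a word $v_0\#\cdots\#v_j$, where $v_i\in A^*$, is $(|v_0|,\ldots,|v_j|)$. By Dickson's lemma, a
subset of $\mathbb{N}^{j+1}$ has only finitely many minimal elements in the coordinatewise order. A piece of a run of a
$d$-multiplier $T$ contains fewer than $d$ symbols $\#$, so there is a constant $D(T)$ with the following property:
\begin{equation}\label{eq:dickson}
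\parbox{0.85\textwidth}{any piece of a run of $T$ can be replaced by a word of length at most $D(T)$ from the same edge
language, with the same number of symbols $\#$ and no larger profile.}
\end{equation}
Such a replacement gives another run with the same output, and lengthens none of the words $u_1,\ldots,u_d$ in the input.

\section{Positions in a minimal word}
\label{sec:positions}

This section attaches to each long factor of a product a set of positions in a minimal word for that product. The
essential point is that the size of the set is bounded independently of the number of factors.

A \emph{factorization} of $g\in S$ is a tuple $(y_1,\ldots,y_k)$ of words in $L$ with $\elt{y_1}\cdots\elt{y_k}=g$. It is
\emph{tight} if there is no factorization $(y'_1,\ldots,y'_k)$ of $g$ of smaller total length with $|y'_i|\leq|y_i|$ for
all $i$. An \emph{interval} is a non-empty set of consecutive indices in $[1,k]$. An interval $V$ \emph{can be replaced
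by} $u\in L$ if substituting the single word $u$ for all the $y_i$ with $i\in V$ gives another factorization of $g$. Note
that $u$ need not represent the product of these $y_i$.

Fix an integer $K$, a tight factorization $(y_1,\ldots,y_k)$ of $g$ with $k\leq K$, and a minimal word $w$ for $g$. For
each interval $V$, fix a minimal word $y_V$ for the product of the $\elt{y_i}$ with $i\in V$. By tightness we may take
$y_{\{i\}}=y_i$. A \emph{grouping} is a word $y_{V_1}\#\cdots\#y_{V_d}$, where the \emph{parts} $V_1,\ldots,V_d$ are
intervals that partition $[1,k]$, listed in order. We shall use the multipliers
\[
T_1=B_3,\qquad T_2=T_1\circ_1B_3,\qquad T_3=T_2\circ_1B_3.
\]
Suppose the input of a run $\rho$ is a grouping with $\{t\}$ as a part. Let $\pi(\rho,t)$ be the index of the piece
containing the $\lceil|y_t|/2\rceil$-th letter of $y_t$.

\begin{lemma}\label{lem:middle}
There is a constant $D_K$, depending only on $\Sigma$ and $K$, with the following property. Let $\rho$ be a run of $T_j$,
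where $j\in\{1,2,3\}$, whose input is a grouping with $\{t\}$ as a part. If $|y_t|>2D_K$, then the piece with index
$\pi(\rho,t)$ lies inside $y_t$ and has length at most $D(T_j)$.
\end{lemma}

\begin{proof}
Compose $T_j$ with $B_{|V|}$ at each part $V$ having $|V|\geq2$, to obtain a $k$-multiplier $T$. Only finitely many $T$
arise in this way with $k\leq K$; let $D_K$ be the largest of the numbers $D(T)$. By (M2) and Lemma~\ref{lem:compose},
$\rho$ gives a run of $T$ with input $y_1\#\cdots\#y_k$ in which the letters of $y_t$ are distributed among the pieces as
before. By \eqref{eq:dickson} and tightness, every piece of this run has length at most $D_K$.

So the piece of $\rho$ with index $\pi(\rho,t)$ contains fewer than half the letters of $y_t$. As it contains the middle
letter, it lies inside $y_t$. If it were longer than $D(T_j)$, applying \eqref{eq:dickson} to it would shorten $y_t$
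without changing the other parts or the output. This is again contrary to tightness.
\end{proof}

Call an index $t$ \emph{long} if $1<t<k$ and $|y_t|>2D_K$. For such $t$, a \emph{$t$-run} is a run of $T_1$, $T_2$ or
$T_3$ with output $w$ whose input is a grouping with first two parts $[1,t-1]$ and $\{t\}$. Define
\[
P_t=\{\,\pi(\rho,t):\rho\text{ is a $t$-run of $T_1$ or $T_2$}\,\},\qquad
Q_t=\{\,\pi(\rho,t):\rho\text{ is a $t$-run}\,\}.
\]
By (M2) there is a $t$-run of $T_1$. Fix one, call it $\rho_t$, and let $\alpha_t=\pi(\rho_t,t)\in P_t$.

\begin{lemma}\label{lem:positions}
There are constants $N,\kappa\geq1$, depending only on $\Sigma$, such that the following hold for all long indices $s$ and $t$.
\begin{enumerate}
\item $P_t\subseteq Q_t$ and $|Q_t|\leq N$.
\item If $s+2\leq t$ and $p\in P_t$, then there is $q\in Q_s$ with
$0\leq p-q\leq\kappa\bigl(\sum_{i=s}^t|y_i|^\beta\bigr)^{1/\beta}$.
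\item If $p=\alpha_t$ in part~2, then $q$ can be chosen in $P_s$, and so that $[s,t]$ can be replaced by a word of length
at most $\kappa(p-q+|y_s|+|y_t|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After $\pi(\rho,t)$ edges, a $t$-run $\rho$ of $T_j$ has read $y_{[1,t-1]}\#y'$, where $y'$ is a prefix of $y_t$. By
Lemma~\ref{lem:middle} there are at most $D(T_j)$ possibilities for $y'$. By Lemma~\ref{lem:exchange}(2), the word $y'$
and the current state determine $\pi(\rho,t)$. This proves part~1.

Let $p=\pi(\rho,t)$, where $\rho$ is a $t$-run of $T_j$ and $j\leq2$. Write $v=y_{[s+1,t-1]}$. Since $y_{[1,t-1]}$ is
minimal, it is the output of a run of $B_3$ with input $y_{[1,s-1]}\#y_s\#v$. Composing gives an $s$-run $\rho'$ of
$T_{j+1}$ with $\pi(\rho',t)=p$. Let $q=\pi(\rho',s)\in Q_s$. By Lemma~\ref{lem:middle}, the pieces of $\rho'$ with
indices $q$ and $p$ lie inside $y_s$ and $y_t$ respectively. So $q<p$, and the pieces with indices $q+1,\ldots,p$ make up
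a factor of $y_s\#v\#y_t$ that contains $\#v\#$. Part~2 now follows from Lemma~\ref{lem:exchange}(1), on bounding $|v|$ by
Lemma~\ref{lem:frink}.

If $\rho=\rho_t$, then $\rho'$ is a run of $T_2$, so $q\in P_s$. Apply \eqref{eq:dickson} to each of the pieces with
indices $q+1,\ldots,p$. The new run has output $w$ and input
\[
y_{[1,s-1]}\#v_1\#v_2\#v_3\#y_{[t+1,k]},\qquad |v_1v_2v_3|\leq|y_s|+|y_t|+D(T_2)(p-q).
\]
By (M1), the interval $[s,t]$ can be replaced by a minimal word for $\elt{v_1}\,\elt{v_2}\,\elt{v_3}$. This word has
length at most $c|v_1v_2v_3|$.
\end{proof}

\section{Lengths of minimal words}
\label{sec:lengths}

This section proves that minimal words are at most slightly longer than arbitrary words over $A$ for the same element.

\begin{theorem}\label{thm:length}
Let $\Sigma$ be a word-hyperbolic structure and $\delta>0$. There is a constant $C$ such that
$\ell(\elt{u})\leq C|u|^{1+\delta}$ for all $u\in A^+$.
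\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:block} below, and choose $K\geq2$ so large that its constant $C$ is at most $K^\delta$. A word
of length at most $K^{j+1}$ is a product of at most $K$ words of length at most $K^j$. So, by induction on $j$, every word
$u$ of length at most $K^j$ satisfies $\ell(\elt{u})\leq m_0K^{j(1+2\delta)}$. Taking $j$ as small as possible gives
$\ell(\elt{u})\leq m_0(K|u|)^{1+2\delta}$. As $\delta$ is arbitrary, the result follows.
\end{proof}

\begin{proposition}\label{prop:block}
For each $\delta>0$ there is a constant $C$ with the following property. For every $K$ there is $m_0\geq1$ such that, if
$m\geq m_0$ and $g\in S$ has a factorization into at most $K$ words of length at most $m$, then
$\ell(g)\leq CK^{1+\delta}m$.
\end{proposition}

The proof occupies the rest of the section. It refactorizes $g$ so as to minimize a cost that rewards merging factors,
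and assigns a bounded depth to each interval. Lemma~\ref{lem:compress} shows that an interval can be merged with only
linear loss, provided that each of its subintervals of greater depth is dominated by its longest factor.
Lemma~\ref{lem:dominate} shows that, where such merging is possible, the minimality of the cost forces the longest factor
to dominate. The two lemmata are then applied alternately.

\subsection{A cheapest factorization}

Fix $\theta\in(0,1)$ with $\theta^{-2}\leq1+\delta$. Let $\nu:\mathbb{N}\to\mathbb{N}$ be a function, to be chosen later,
with $\nu(0)=0$ and $\nu(h+1)-\nu(h)\in\{0,1\}$ for all $h$. Let $m_0=\max\{1,2cD_K\}$, and let $m$ and $g$ be as in the
proposition.

The \emph{height} of a word $y$ is the least integer $h\geq0$ with $|y|\leq2^hm$. Given a factorization
$(y_1,\ldots,y_k)$ of $g$, let $h_i$ be the height of $y_i$, and put
\[
\sigma_i=2^{h_i},\qquad\varphi_i=2^{\theta\nu(h_i)},\qquad\varphi_0=\varphi_{k+1}=1.
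\]
The \emph{cost} of the factorization is
\[
\sum_{i=0}^{k}\max\{\varphi_i,\varphi_{i+1}\}.
\]
The given factorization costs at most $K+1$, and there are only finitely many possible costs below this value. Fix a
factorization $(y_1,\ldots,y_k)$ of least cost and, subject to that, of least total length. It is tight and $k\leq K$, so
Section~\ref{sec:positions} applies to it.

Two consecutive factors cannot both have length at most $m/c$, for merging them would give a word of height $0$ and lower
the cost. So for each $j\geq1$ with $3j<k$, at least one of $3j-1$ and $3j$ is long. Choose one such index for each $j$, and
call it a \emph{marker}. Consecutive markers differ by $2$, $3$ or $4$, and an interval containing no marker has at most
four elements.

For an interval $V$, write
\[
\mu(V)=\max_{i\in V}\sigma_i,\qquad\no{V}=\sum_{i\in V}\sigma_i,\qquad
\nb{V}=\Bigl(\sum_{i\in V}\sigma_i^\beta\Bigr)^{1/\beta}.
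\]
Call $V$ \emph{$E$-compressible} if it can be replaced by a word of length at most $Em\no{V}$.

From now on, measure positions in units of $m$; that is, divide $\alpha_t$ and the elements of $P_t$ and $Q_t$ by $m$.
For markers $s\leq t$, Lemma~\ref{lem:positions} gives the following statements, which are trivial when $s=t$.
\begin{itemize}
\item[(P1)] For each $p\in P_t$ there is $q\in Q_s$ with $0\leq p-q\leq\kappa\nb{[s,t]}$.
\item[(P2)] There is $a(s,t)\in P_s$, with $a(t,t)=\alpha_t$, such that $0\leq\alpha_t-a(s,t)\leq\kappa\nb{[s,t]}$ and
$[s,t]$ can be replaced by a word of length at most $\kappa m(\alpha_t-a(s,t)+\sigma_s+\sigma_t)$.
\end{itemize}

\subsection{Depth}

For an interval $V=[v,v']$, let $\Delta(V)$ be the set of integers $n$ for which there exist markers $s,s'$ with
$v'\leq s<s'$, and positions $p\in P_s$ and $p'\in P_{s'}$, such that
\[
2\kappa\nb{[v,s']}\leq2^n\leq|p-p'|<2^{n+1}.
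\]
The \emph{depth} of $V$ is $|\Delta(V)|$. It counts the scales at which positions to the right of $V$ are much further
apart than the sizes of the intervening factors would suggest.

\begin{lemma}\label{lem:depth}
If $U\subseteq V$ are intervals, then $\Delta(V)\subseteq\Delta(U)$. Every interval has depth at most $3N^2$.
\end{lemma}

\begin{proof}
The first statement is immediate from the definition. Suppose $\Delta(V)$ is non-empty, and let $r$ be the first marker
with $r\geq v$. Let $n\in\Delta(V)$, with $p$ and $p'$ as above. By (P1) there are $q,q'\in Q_r$ such that $p-q$ and
$p'-q'$ both lie between $0$ and $2^{n-1}$. Hence $2^{n-1}\leq|q-q'|<2^{n+2}$. Each of the at most $N^2$ pairs $(q,q')$
satisfies this for at most three values of $n$.
\end{proof}

\begin{lemma}\label{lem:compress}
For each $C\geq1$ there is $E\geq1$, depending only on $C$ and $\Sigma$, with the following property. Let $V$ be an
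interval, and suppose that $\nb{U}\leq C\mu(U)$ for every subinterval $U$ of $V$ whose depth exceeds that of $V$. Then $V$
is $E$-compressible.
\end{lemma}

\begin{proof}
If $V$ contains no marker, it has at most four elements, and Lemma~\ref{lem:frink} suffices. Otherwise let
$s_1<\cdots<s_f=t$ be the markers in $V$, and let $v=\min V$. Put
\[
p_j=a(s_j,t)\in P_{s_j},\qquad d_j=|p_{j+1}-p_j|.
\]
Then $p_f=\alpha_t$, and $d_j\leq\kappa\nb{V}$ by (P2). We first claim that, for $j<f$,
\begin{equation}\label{eq:deeper}
v\leq i\leq s_j\ \text{ and }\ d_j>4\kappa\nb{[i,s_{j+1}]}\quad\Longrightarrow\quad\nb{[i,s_j]}\leq C\mu([i,s_j]).
\end{equation}
Indeed, define $n$ by $2^n\leq d_j<2^{n+1}$. The positions $p_j$ and $p_{j+1}$ show that $n\in\Delta([i,s_j])$. But
$2^n\leq\kappa\nb{V}$, so $n\notin\Delta(V)$. By Lemma~\ref{lem:depth}, the depth of $[i,s_j]$ exceeds that of $V$, and
the claim follows.

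Let $j_0$ be the largest $j<f$ with $d_j>4\kappa\nb{[v,s_{j+1}]}$, or $0$ if there is none. The aim is to bound
$p_f-p_{j_0+1}$.

Let $j_0<j<f$. By the choice of $j_0$, there is a largest $i\in[v,s_{j+1}]$ such that the interval $J=[i,s_{j+1}]$
satisfies $d_j\leq4\kappa\nb{J}$. If $i\geq s_j$, then $J$ has at most five elements. If $i<s_j$, then \eqref{eq:deeper}
applies to $[i+1,s_j]$, and $J$ has at most five further elements. In either case
\[
\nb{J}\leq C'\mu(J),\qquad\text{where }C'=(C^\beta+5)^{1/\beta}.
\]
Choose $e\in J$ with $\sigma_e=\mu(J)$, and let $e^+$ be the first marker with $e^+\geq e$. Then
$[e^+,s_{j+1}]\subseteq J$. By (P1), the point $p_{j+1}$ is within $\kappa C'\sigma_e$ of $Q_{e^+}$; moreover
$d_j\leq4\kappa C'\sigma_e$. So the real segment between $p_j$ and $p_{j+1}$ is contained in
\[
X_e=\{\,x\in\mathbb{R}:|x-q|\leq5\kappa C'\sigma_e\text{ for some }q\in Q_{e^+}\,\}.
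\]
The set $X_e$ depends only on $e$, and has Lebesgue measure at most $10N\kappa C'\sigma_e$. The segments with $j_0<j<f$
together cover the segment from $p_{j_0+1}$ to $p_f$. Summing over $e\in[v,t]$ therefore gives
\[
p_f-p_{j_0+1}\leq10N\kappa C'\no{V}.
\]

By (P2), the interval $[s_{j_0+1},t]$ can be replaced by a word $u$ of length at most $\kappa(10N\kappa C'+2)m\no{V}$. The
rest of $V$ consists of at most eight indices together with, if $j_0>0$, the interval $[v,s_{j_0}]$, to which
\eqref{eq:deeper} applies. So the sum of $\sigma_i^\beta$ over the rest of $V$ is at most $(C^\beta+8)\mu(V)^\beta$. By
Lemma~\ref{lem:frink}, the word $u$ and these remaining factors can be merged into one word of length at most $Em\no{V}$,
for a suitable $E$.
\end{proof}

\subsection{Using the cost}

\begin{lemma}\label{lem:dominate}
Let $E\geq1$ and $F=(8E)^{1/(1-\theta)}$. Let $b$ and $\Lambda$ be positive integers with $2^b\geq EF$, and suppose that
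$\nu(j\Lambda+b)=\nu(j\Lambda)$ for all $j\geq0$. If every subinterval of $V$ is $E$-compressible, then
\[
\nb{V}\leq\Bigl(\frac{6F\cdot4^\Lambda}{1-2^{-\beta}}\Bigr)^{1/\beta}\mu(V).
\]
\end{lemma}

\begin{proof}
The first step is to show that every subinterval $U$ of $V$ satisfies
\begin{equation}\label{eq:sum}
\no{U}\leq F\mu(U).
\end{equation}
Assume $|U|\geq2$, the other case being trivial. Let $h$ be the least integer with $2^h\geq E\no{U}$, and let
$\Phi=2^{\theta\nu(h)}$. Then $U$ can be replaced by a word of height at most $h$. This removes from the cost the terms
with $i,i+1\in U$, whose sum is at least $\frac12\sum_{i\in U}\varphi_i$. It increases each of the two terms at the ends
of $U$ by at most $\Phi$. Since the cost was least, $\sum_{i\in U}\varphi_i\leq4\Phi$. For $i\in U$ we have $h_i\leq h$,
so $\nu(h_i)\geq\nu(h)-(h-h_i)$, and thus $\varphi_i\geq\Phi\,(\sigma_i/2^h)^\theta$. Hence
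\[
\no{U}\,\mu(U)^{\theta-1}\leq\sum_{i\in U}\sigma_i^\theta\leq4\cdot2^{h\theta}\leq8E\no{U}^\theta,
\]
which is \eqref{eq:sum}.

For $j\geq0$, let $I_j$ be the smallest interval containing every $i\in V$ with $h_i\geq j\Lambda$, or the empty set if
there is no such $i$. Thus $V=I_0\supseteq I_1\supseteq\cdots$. We claim that of any two consecutive indices in $I_j$, at
least one has $h_i\geq j\Lambda$. Otherwise there is an interval $U\subseteq I_j$ with $|U|\geq2$ whose factors have height
less than $j\Lambda$, and whose two neighbouring factors have height at least $j\Lambda$. By \eqref{eq:sum}, $U$ can be
replaced by a word of length at most $EF2^{j\Lambda}m$, and so of height at most $j\Lambda+b$. As
$\nu(j\Lambda+b)=\nu(j\Lambda)$, the two terms of the cost at the ends of $U$ are unchanged, while those inside $U$
disappear. This contradiction proves the claim.

The set $I_j\setminus I_{j+1}$ is a union of at most two intervals $U$, each with $\mu(U)<2^{(j+1)\Lambda}$. By the claim
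and \eqref{eq:sum},
\[
\lfloor|U|/2\rfloor\,2^{j\Lambda}\leq\no{U}\leq F2^{(j+1)\Lambda},
\]
so $|U|\leq3F2^\Lambda$. Summing over those $j$ with $2^{j\Lambda}\leq\mu(V)$ gives
\[
\nb{V}^\beta\leq\sum_j6F2^\Lambda\,2^{\beta(j+1)\Lambda}\leq\frac{6F\cdot4^\Lambda}{1-2^{-\beta}}\,\mu(V)^\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $R=3N^2+1$ and $C_R=1$. For $r=R-1,\ldots,0$ in turn, define constants as follows. Let $E_r$ be given by
Lemma~\ref{lem:compress} with $C=C_{r+1}$, and let $F_r=(8E_r)^{1/(1-\theta)}$. Choose integers
\[
b_r\geq\log(E_rF_r),\qquad\Lambda_r\geq Rb_r/(1-\theta).
\]
Let $C_r$ be the constant in the conclusion of Lemma~\ref{lem:dominate} for $F_r$ and $\Lambda_r$. All these numbers
depend only on $\Sigma$ and $\theta$, and not on $K$, $m$ or $\nu$.

Now let $\nu(h)$ be the number of integers in $[1,h]$ that lie in none of the sets $[j\Lambda_r+1,\,j\Lambda_r+b_r]$ with
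$j\geq0$ and $0\leq r<R$. Then $\nu(j\Lambda_r+b_r)=\nu(j\Lambda_r)$ for all such $j$ and $r$. Writing $b^*=\sum_rb_r$, we
also have
\begin{equation}\label{eq:nu}
\nu(h)\geq h-\sum_r(h/\Lambda_r+1)b_r\geq\theta h-b^*.
\end{equation}

We show by downward induction on $r$ that every interval $V$ of depth at least $r$ satisfies $\nb{V}\leq C_r\mu(V)$. For
$r=R$ there is no such interval, by Lemma~\ref{lem:depth}. Assume the statement for $r+1$, and let $V$ have depth at least
$r$. Every subinterval of $V$ has depth at least $r$, and so is $E_r$-compressible by Lemma~\ref{lem:compress}.
Lemma~\ref{lem:dominate} completes the step.

Take $r=0$ and $V=[1,k]$. By Lemma~\ref{lem:frink},
\[
\ell(g)\leq2^{1/\beta}m\nb{V}\leq2^{1/\beta}C_0\,m\,\mu(V).
\]
Finally, each $\varphi_i$ is at most the cost, hence at most $2K$. By \eqref{eq:nu}, this gives
$\sigma_i^{\theta^2}\leq2^{b^*+1}K$ for all $i$. So $\mu(V)\leq(2^{b^*+1}K)^{1+\delta}$, and the result follows.
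\end{proof}

\section{Word problem}
\label{sec:wordproblem}

This section gives the upper bounds for the word problem of a fixed semigroup.

\begin{theorem}\label{thm:time}
Let $\tau\geq1$ be such that every context-free language can be recognized in time $\bigO(n^\tau)$. Then, for each
$\delta>0$, the word problem of every word-hyperbolic semigroup is solvable in time $\bigO(n^{\tau+\delta})$. In
particular, it is solvable in time $\bigO(n^{\omega+\delta})$.
\end{theorem}

\begin{proof}
The algorithm is the halving procedure of \cite{HT10,CP16}, with every representative chosen to be minimal. Let the input
words be $u$ and $u'$, of total length $n$. If both are letters, compare them. Otherwise assume that $u=u_1u_2$ with $u_1$
and $u_2$ non-empty. If $w_1,w_2,w'\in L$ represent $\elt{u_1},\elt{u_2},\elt{u'}$, then
\begin{equation}\label{eq:test}
\elt{u}=\elt{u'}\iff w_1\#_1w_2\#_2(w')^\rev\in M.
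\end{equation}
A letter is already a minimal word. To find a minimal word equal in $S$ to a longer word, split it into halves, treat these
recursively, and multiply the results using Lemma~\ref{lem:multiply} below. At level $j$ of the recursion there are
$\bigO(2^j)$ multiplications. By Theorem~\ref{thm:length}, the words involved have length $\bigO((n/2^j)^{1+\delta})$. So
the total time, including the test \eqref{eq:test}, is
\[
\bigO\Bigl(\sum_j2^j(n/2^j)^{(1+\delta)(\tau+\delta)}\Bigr)=\bigO\bigl(n^{(1+\delta)(\tau+\delta)}\bigr).
\]
As $\delta$ is arbitrary, this proves the first statement. The second follows from Theorem~\ref{thm:known}(1).
\end{proof}

\begin{lemma}\label{lem:multiply}
Let $\tau$ be as in Theorem~\ref{thm:time}, and let $\delta>0$. Given $u,v\in L$ of total length $n$, a minimal word for
$\elt{u}\,\elt{v}$ can be computed in time $\bigO(n^{\tau+\delta})$.
\end{lemma}

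\begin{proof}
Let $\Gamma$ be as in Lemma~\ref{lem:binary}. Form a grammar $\Gamma'$ by using a separate copy of the non-central
non-terminals to the right of $\#_2$, and changing every terminal in the productions of this copy to a new symbol $\$$. Then
\[
L(\Gamma')=\{\,u\#_1v\#_2\$^{|w|}:u\#_1v\#_2w^\rev\in M\,\}.
\]
The context-free language $L(\Gamma')\$^*$ contains $u\#_1v\#_2\$^j$ if and only if $j\geq\ell(\elt{u}\,\elt{v})$. Since
$\ell(\elt{u}\,\elt{v})\leq cn$, binary search finds the least such $j$ with $\bigO(\log n)$ membership tests on words of
length $\bigO(n)$. Use Theorem~\ref{thm:known}(2) to find a derivation tree in $\Gamma'$ for $u\#_1v\#_2\$^j$. Restoring
the terminals gives a word $u\#_1v\#_2w^\rev\in M$ with $|w|=j$.
\end{proof}

The same halving can be compiled into a single grammar of polynomial size, which gives a bound on parallel complexity.

\begin{theorem}\label{thm:logcfl}
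The word problem of every word-hyperbolic semigroup lies in $\LOGCFL$.
\end{theorem}

\begin{proof}
Consider words $x\#_1y\#_2z^\rev$, where $x$, $y$ and $z$ are lists of words in $A^+$ separated by $\#$. A
\emph{refinement} of such a word replaces any number of entries $w$ of these lists by $v\#v'$, where $B_2$ has a run with
input $v\#v'$ and output $w$. There is a fixed substitution automaton $T$, with context-free edge languages, whose runs
with a given such word as output have its refinements as inputs. It uses $B_2$ before $\#_2$, and a reversed copy of $B_2$
after $\#_2$. Let $M_0=M$, and let $M_{i+1}$ consist of the refinements of words in $M_i$.

Keep the notation of \eqref{eq:test}, let $d=\lceil\log n\rceil$, and let $W$ be obtained from $u_1\#_1u_2\#_2(u')^\rev$
by inserting $\#$ between all adjacent letters of $A$. By (M1), refinement preserves the product of each list, so
$W\in M_d$ implies $\elt{u}=\elt{u'}$. Conversely, suppose $\elt{u}=\elt{u'}$. By (M2), the minimal words occurring in the
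halving procedure give words $W_0\in M,\,W_1,\ldots,W_d=W$, each a refinement of the one before. They have length
polynomial in $n$, by Lemma~\ref{lem:frink}.

Grammars $\Gamma_i$ for $M_i$ come from the standard triple construction. Start with $\Gamma_0=\Gamma$. The grammar
$\Gamma_{i+1}$ contains fixed grammars, with start symbols $O_e$, for the edge languages $H_e$ of $T$; these are in Chomsky
normal form, with $O_e\to\varepsilon$ allowed. It also has non-terminals $(p,X,q)$, where $p,q$ are states of $T$ and $X$ is
a non-terminal of $\Gamma_i$, and the following productions:
\begin{align*}
(p,X,r)&\to(p,Y,q)(q,Z,r)&&\text{for $X\to YZ$ in $\Gamma_i$;}\\
(p,X,q)&\to(p,Y,q)&&\text{for $X\to Y$ in $\Gamma_i$;}\\
(p,X,p)&\to\varepsilon&&\text{for $X\to\varepsilon$ in $\Gamma_i$;}\\
(p,X,q)&\to O_e&&\text{for $X\to a$ in $\Gamma_i$ and $e$ an edge from $p$ to $q$ with symbol $a$.}
\end{align*}
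Its new start symbol produces each $(p,X,q)$ with $p$ initial, $q$ final, and $X$ the start symbol of $\Gamma_i$.

A derivation tree for $W_i$ yields one for $W_{i+1}$ with $\bigO(|W_i|+|W_{i+1}|)$ additional nodes. So if
$\elt{u}=\elt{u'}$, then $W$ has a derivation tree of polynomial size in $\Gamma_d$. A non-terminal of $\Gamma_d$ is a symbol
from a fixed set enclosed in at most $d$ pairs of states, so it occupies $\bigO(\log n)$ bits. Productions can be checked in
the same space, by removing one pair of states at a time. An alternating machine can therefore store a non-terminal and
the endpoints of a factor of $W$, guess a production and a split of the factor, and branch universally. It uses
logarithmic space and has accepting trees of polynomial size, so Theorem~\ref{thm:known}(3) applies.
\end{proof}

\section{Hardness}
\label{sec:hardness}

This section shows that both bounds are optimal, using semigroups that appear in \cite[Lemma~5.4]{CP16}.

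Let $\mathcal{K}\subseteq B^*$ be context-free, and let $A=B\cup\{x,y,z\}$, where $x,y,z$ are new letters. Let $Z$ be the
ideal of $A^+$ generated by $\{z\}\cup x\mathcal{K}y$, and let $S_\mathcal{K}$ be the Rees quotient $A^+/Z$. The language $Z$
is context-free, and with $L=A^+$ the multiplication table is
\[
\{\,u\#_1v\#_2(uv)^\rev:u,v\in A^+\,\}\cup\{\,u\#_1v\#_2w^\rev:u,v\in A^+,\ uv\in Z,\ w\in Z\,\}.
\]
So $S_\mathcal{K}$ is word-hyperbolic.

\begin{theorem}\label{thm:hard}
There is a word-hyperbolic semigroup whose word problem is $\LOGCFL$-complete, and to whose word problem every
context-free language reduces in linear time. Hence the infimum of those $\tau\geq1$ for which all word problems of
word-hyperbolic semigroups are solvable in time $\bigO(n^\tau)$ equals the corresponding infimum for context-free
recognition.
\end{theorem}

\begin{proof}
For $v\in B^*$, we have $v\in\mathcal{K}$ if and only if $\elt{xvy}=\elt{z}$ in $S_\mathcal{K}$. Take $\mathcal{K}$ from
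Theorem~\ref{thm:known}(4). Every context-free language then reduces to this word problem in linear time and logarithmic
space. Now apply Theorems \ref{thm:time} and \ref{thm:logcfl}.
\end{proof}

Abboud, Backurs \& Vassilevska Williams showed that lowering the exponent of context-free recognition below $\omega$ would
improve on the exponent $\omega k/3$ for detecting $k$-cliques, for large $k$ \cite[Theorem~1]{ABV18}. The same is
therefore true of the exponent $\omega$ in Theorem~\ref{thm:time}.

\section{Uniform word problem}
\label{sec:uniform}

In the \emph{uniform word problem}, the input consists of two words and a grammar $\Gamma$ that is promised to generate
the multiplication table of a word-hyperbolic structure. This section shows that allowing $\Gamma$ to vary changes the
complexity.

\begin{theorem}\label{thm:uniform}
The uniform word problem for word-hyperbolic semigroups is $\PSPACE$-complete. It remains so when $A$, $L$ and the two
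words are fixed.
\end{theorem}

\begin{proof}
Take $\mathcal{K}\subseteq B^*$ from Theorem~\ref{thm:known}(5), and keep the notation of Section~\ref{sec:hardness}. Let a
straight-line program generate $v_0$, which we may assume lies in $B^+$. Adjoin to $S_\mathcal{K}$ a new element $g$, and
evaluate every product by first replacing $g$ with $\elt{v_0}$. This multiplication is associative, and $g$ is not a
product. Use the alphabet $A\cup\{g\}$ and the representatives $L'=A^+\cup\{g\}$. If $\psi$ is the homomorphism that sends
$g$ to $v_0$ and fixes $A$, then the multiplication table is
\[
\{\,u\#_1v\#_2\psi(uv)^\rev:u,v\in L'\,\}\cup\{\,u\#_1v\#_2w^\rev:u,v\in L',\ \psi(uv)\in Z,\ w\in Z\,\}.
\]
The first set arises from a fixed context-free language by substituting $v_0^\rev$ for $g$ after $\#_2$. The second is a
fixed context-free language: since $v_0$ contains none of $x,y,z$, we have $v_0v_0\notin Z$, and for $v\in A^+$ each of
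$v_0v$ and $vv_0$ lies in $Z$ exactly when $v$ does. So a grammar for the table can be computed from the straight-line
program in polynomial time. As $\elt{xgy}=\elt{z}$ if and only if $v_0\in\mathcal{K}$, the problem is $\PSPACE$-hard.

For the upper bound, convert $\Gamma$ as in Lemma~\ref{lem:binary}, and let $\gamma$ be its size. In the graph $G$ of that
lemma, keep only one shortest word for each non-terminal. These words have length at most $2^\gamma$, and straight-line
programs for them can be found in polynomial time. Given $u,v\in L$, form a graph $G(u,v)$ whose vertices are pairs
consisting of a prefix of $u\#v$ and a vertex of $G$. Its edges are those of $G$ that can read the factor between the two
prefixes, each weighted by the length of the word it writes. Every cycle has positive weight. A lightest path from the
empty prefix and the initial vertex to the whole word and a final vertex writes a minimal word for $\elt{u}\,\elt{v}$, of
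length at most $\gamma2^\gamma(|uv|+2)$.

Edges of $G(u,v)$ can be tested in space polynomial in $\gamma+\log|uv|$, by the recognition algorithm of \cite{LSH65}.
Distances can be computed in such space by recursively halving paths. So the lexicographically first lightest path can be
traced, and its output written, in such space. For input words of total length $n$, the halving procedure has
$\lceil\log n\rceil$ levels, so all the words it produces have length $2^{\bigO(\gamma\log n)}$. Recomputing their letters
on demand instead of storing them, one can carry out the procedure and the test \eqref{eq:test} in space polynomial in
$\gamma$ and $n$.
\end{proof}

The dependence on the structure can nevertheless be confined to a constant factor. By Theorem~\ref{thm:known}(1), the
graph $G(u,v)$ can be built, and a lightest path found, in time $\bigO(|uv|^{\omega+\delta})$. Using this in place of
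Lemma~\ref{lem:multiply} gives, for each $\delta>0$, one algorithm that solves the uniform word problem in time
$f(\Gamma)\,n^{\omega+\delta}$ for some function $f$.

\section{Open problems}
\label{sec:questions}

The exponent $1$ in Theorem~\ref{thm:length} cannot be lowered, as free semigroups show, but the theorem stops short of a
linear bound.

\begin{question}
Does every word-hyperbolic structure satisfy $\ell(\elt{u})\leq C|u|$ for some constant $C$ and all $u\in A^+$?

The proof above does not give this. Each replacement of an interval may lose a constant factor, and the threshold $D_K$ of
Lemma~\ref{lem:middle} grows with the number of factors.
\end{question}

\begin{question}
Can the exponent in Theorem~\ref{thm:time} be lowered for cancellative, or for finitely presented, word-hyperbolic
semigroups?

The semigroups of Section~\ref{sec:hardness} have a zero, and are defined using one relation for each word of a
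context-free language.
\end{question}

\end{document}
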